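\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}

\title{Hyperbolic knots of genus $g$ have free periods at most $4g+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a free period of a knot of genus $g$ is at most $6g+1$ unless the knot is a torus knot, and at most $4g+1$ if the knot is hyperbolic. Both bounds are sharp. They follow from a classification of all knots with a free period of at least $4g-1$, which includes two infinite families of hyperbolic knots.
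\end{abstract}
\maketitle

\section{Introduction}
A knot $K\subseteq S^3$ has \emph{period} $p$ if it is invariant under a rotation of order $p$ about an axis disjoint from it. It has \emph{free period} $p$ if it is invariant under a smooth free action of $\Z/p\Z$. The basic constraint on periods is a theorem of Edmonds \cite{Edmonds}: a period of a nontrivial knot of genus $g$ is at most $2g+1$, and this is sharp. Free periods are harder to control. A torus knot has infinitely many of them, while every other knot has finitely many \cite{Flapan}. Edmonds' argument uses an invariant Seifert surface, which a free symmetry does not have.

The known obstructions to a free period are mostly algebraic. Hartley \cite{Hartley} found a factorization condition on the Alexander polynomial, and Boyle and Rouse \cite{BR} obstruct the free period $2$ using the $\mathrm{SL}(2,\C)$ character variety and the hyperbolic torsion polynomial. Each of these tests one value of $p$ at a time. Boyle, Rouse and Williams \cite{BRW} made Hartley's test finite when the Alexander polynomial is not a product of cyclotomic polynomials, and showed that it is not finite for powers of a cyclotomic polynomial. The best bound we know that applies to all non-torus knots is $p\le 24g-12$, which follows from work of Calegari and Gordon \cite[Theorem 5.2]{CG}.

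We prove the sharp analogue of Edmonds' theorem. We count the unknot as a torus knot, and an $(m,n)$-cable winds $m\ge2$ times along its companion.

\begin{thm}\label{thm:bound}
Let $K\subseteq S^3$ be a knot of genus $g$ with free period $p$.
\begin{enumerate}[label={(\arabic*)}]
\item If $K$ is not a torus knot, then $p\le 6g+1$. Equality holds for every $g\ge2$, and only for the $(g,-1)$-cable of the torus knot $T(2,3)$ and its mirror image.
\item If $K$ is neither a torus knot nor a cable of one, and in particular if $K$ is hyperbolic, then $p\le 4g+1$. Equality occurs exactly when $g\ge7$ and $g\equiv1\pmod 3$. For each such $g$ it holds for one knot up to mirror image, and this knot is hyperbolic.
\end{enumerate}
\end{thm}

This is a consequence of a classification. For $k$ and $\ell$ prime to $p$, let $\Z/p\Z$ act on $S^3\subseteq\C^2$ by $(z_1,z_2)\mapsto(\zeta^kz_1,\zeta^\ell z_2)$, where $\zeta=e^{2\pi i/p}$. This generator determines a homology class in the quotient lens space. That class contains a unique simple knot (see Section \ref{sec:main}), and we write $K(p;k,\ell)$ for its preimage in $S^3$.

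\begin{thm}\label{thm:main}
Let $K$ be a nontrivial knot of genus $g$ with free period $p\ge 4g-1$. Up to mirror image, $K$ is one of the following.
\begin{enumerate}[label={(\arabic*)}]
\item A torus knot $T(a,b)$, with $p$ prime to $ab$.
\item The $(m,n)$-cable of $T(a,b)$, where $p=mab-n$ is prime to $mab$ and either
\begin{itemize}
\item $n=\pm1$, and the companion is $T(2,b)$ with $b\ge3$ or $T(3,4)$;
\item $(m,n)$ is $(2,-3)$, $(4,-3)$, $(2,-5)$ or $(2,-7)$, and the companion is $T(2,b)$ with $b\ge3$; or
\item $(m,n)=(2,-1)$, and the companion is $T(3,5)$.
\end{itemize}
\item One of the knots $K(p;k,\ell)$ in Table \ref{table}.
\end{enumerate}
Conversely, all of these knots have the stated free periods. The knots in Table \ref{table} are hyperbolic and have the stated genera.
\end{thm}

\begin{table}[h]
\begin{tabular}{c|c|c}
$g$ & $p$ & $(k,\ell)$\\ \hline
$3m+4$ & $4g+1$ & $(3m+4,\ 4m+6)$\\
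$3m+2$ & $4g-1$ & $(3m+2,\ 4m+2)$\\
$5$ & $19$ & $(7,8)$\\
$8$ & $31$ & $(13,14)$
\end{tabular}
\medskip
\caption{The hyperbolic knots with a free period $p\ge4g-1$. Here $m\ge1$.}\label{table}
\end{table}

\begin{rem}
Suppose that surgery on a hyperbolic knot of genus $g$ in $S^3$ gives a lens space of order $p$. The dual knot then lifts to a hyperbolic knot of genus $g$ with free period $p$. In this special case Goda and Teragaito \cite{GT} conjectured that $p\le4g-1$, and Baker \cite{Baker} proved it. The first row of Table \ref{table} shows that their bound fails for free periods in general, and Theorem \ref{thm:bound} shows that it fails by at most $2$.
\end{rem}

\begin{rem}
The quotient of $K$ has rational genus $(2g-1)/2p$. Theorem \ref{thm:main} therefore determines the least rational genus of a knot that generates the fundamental group of a lens space and whose exterior is not Seifert fibered. It is $3/26$, and among hyperbolic knots it is $13/58$. Calegari and Gordon \cite{CG} proved the lower bound $1/24$, without assuming that the knot generates. The smallest example they record, which comes from the $(-2,3,7)$-pretzel knot, has rational genus $9/38$.
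\end{rem}

The proof has two parts. The first shows that the quotient knot is simple. This part is not new: it combines Baker's theorem \cite{Baker} with arguments of Hedden \cite{Hedden} and Rasmussen \cite{Rasmussen}, who were studying the Berge conjecture. The second part finds all simple knots of small enough genus that generate the fundamental group. Unlike in work on the Berge conjecture, we do not assume that the knot has a homology sphere surgery.

\subsection{Questions} We do not obtain a classification below $p=4g-1$, and we do not address the questions of \cite{BR} about the free period $2$. The following remain.
\begin{enumerate}
\item What is the largest free period of a hyperbolic knot of genus $g$ when $3$ divides $g$?
\item Is every knot with a free period $p\ge2g$ of the form $K(p;k,\ell)$? This is a case of a conjecture from \cite{Hedden,Rasmussen}, and it would imply the Berge conjecture.
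\item What is the sharp bound for cyclic symmetries that are neither free nor rotations?
\end{enumerate}

\section{Proof of the classification}\label{sec:main}
\begin{notn}
In this section $K$ is a nontrivial knot of genus $g$ with free period $p$, and $F=2g-1$. We work up to mirror image. By geometrization we may take the action to be linear. Let $L$ be the quotient lens space and $\overline K\subseteq L$ the quotient knot, and let $X$ and $\overline X$ be the exteriors of $K$ and $\overline K$.

The generator that advances $K$ by $1/p$ of a turn has the form $(z_1,z_2)\mapsto(\zeta^kz_1,\zeta^\ell z_2)$ with $k$ and $\ell$ prime to $p$. We call $(k,\ell)$ the \emph{weights} of $K$. Modulo $p$ they are the linking numbers of $K$ with the two coordinate circles. Equivalently, they are the intersection numbers of $\overline K$ with the meridian disks of the Heegaard solid tori of $L$. We consider weights modulo $p$, up to signs and order. After conjugating and exchanging coordinates we may assume that $1\le k\le\ell\le p/2$.
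\end{notn}

\begin{lem}\label{lem:genus}
We have $\mathrm H_1(\overline X;\Z)=\Z$. The least genus of an orientable surface in $\overline X$ with a single, essential boundary component is $g$.
\end{lem}
\begin{proof}
Since $K$ is connected, $\overline K$ generates $\mathrm H_1(L;\Z)$. Hence $\mathrm H_1(\overline X,\partial\overline X;\Z)=\mathrm H_1(L,\overline K;\Z)=0$. It follows that $\mathrm H_1(\overline X;\Z)=\Z$ and that this group is generated by the boundary. A generator $\phi$ of $\mathrm H^1(\overline X;\Z)$ pulls back to $p$ times a generator of $\mathrm H^1(X;\Z)$. The Thurston norm is multiplicative under finite covers \cite[Corollary 6.13]{Gabai}, so $\phi$ has norm $2g-1$. Joining oppositely oriented boundary components of a norm-minimizing surface by annuli, and discarding closed components, gives a connected surface of genus $g$ with one boundary component.
\end{proof}

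We use three facts about the knot Floer homology $\HFK(L,\overline K)$ over $\F_2$.
\begin{itemize}
\item It is graded by an affine copy of $\mathrm H_1(\overline X;\Z)=\Z$, and the residue classes modulo $p$ correspond to the $\mathrm{Spin}^c$ structures of $L$.
\item The top and bottom nonzero gradings differ by $p+F$ (\cite{NiNorm}; see \cite[\S4]{Rasmussen}).
\item If the top group has rank one, then $\overline X$ fibers over the circle (\cite{NiFibred}; see \cite{NiWu} for rationally null-homologous knots).
\end{itemize}
The next argument is essentially in \cite{Hedden,Rasmussen}.

\begin{lem}\label{lem:floer}
If $p\ge2g$, then $\HFK(L,\overline K)$ has rank one in each $\mathrm{Spin}^c$ structure, and $\overline X$ fibers over the circle.
\end{lem}
\begin{proof}
Since $p+F<2p$, each $\mathrm{Spin}^c$ summand is supported in at most two gradings, which differ by $p$. Write it as $C_0\oplus C_1$. In a reduced model of the knot Floer complex, the vertical and horizontal differentials are maps $v\colon C_1\to C_0$ and $v'\colon C_0\to C_1$. The relation $\partial^2=0$ gives $vv'=0$ and $v'v=0$. Both differentials have one-dimensional homology because $L$ is a lens space. So they have the same rank $r$, and $\dim C_0+\dim C_1=2r+1$. The two relations give $\dim C_i\ge2r$ for each $i$. Hence $r=0$. In particular the top group has rank one.
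\end{proof}

Let $\alpha$ and $\beta$ be meridians of the two Heegaard solid tori of $L$, meeting in $p$ points. A \emph{simple knot} is a union of two arcs, one in each meridian disk, that join the same two points of $\alpha\cap\beta$. Each nonzero homology class of $L$ contains exactly one simple knot.

\begin{prop}\label{prop:simple}
If $p\ge4g-1$, then $K=K(p;k,\ell)$. In particular, two nontrivial knots with the same free period $p$ and the same weights, both of genus at most $(p+1)/4$, are equivalent up to mirror image.
\end{prop}
\begin{proof}
Baker's theorem \cite[Theorem 1.1]{Baker} states the following. If a knot of order $s$ in a lens space has a genus $g$ Seifert surface with one boundary component, and $s\ge4g-1$, then the knot has bridge number at most one with respect to the Heegaard torus. By Lemma \ref{lem:genus} this applies to $\overline K$. A one-bridge knot in $L$ whose knot Floer homology has rank $p$ is simple \cite[Proposition 3.3]{Hedden}. So Lemma \ref{lem:floer} shows that $\overline K$ is the simple knot in its homology class.
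\end{proof}

\begin{lem}\label{lem:cables}
Let $2\le a<b$ be coprime, and let $p$ be prime to $ab$. Then $T(a,b)$ has free period $p$ with weights $(a,b)$, and $2g-1=ab-a-b$. If $p=mab-n$ with $m\ge2$ and $\gcd(m,n)=1$, then the $(m,n)$-cable of $T(a,b)$ has free period $p$ with weights $(ma,mb)$, and
\[
2g-1=m(ab-a-b)+(m-1)|n|.
\]
\end{lem}
\begin{proof}
The genera are classical. The knot $T(a,b)$ is a regular orbit of the circle action $\lambda\cdot(z_1,z_2)=(\lambda^az_1,\lambda^bz_2)$, whose subgroup of order $p$ acts freely. On the boundary of an invariant neighborhood of $T(a,b)$ the orbits have slope $ab$. A straight curve of slope $n/m$ meets each orbit in $mab-n=p$ equally spaced points, so it is invariant under this subgroup. The element that advances it by $1/p$ of a turn advances $T(a,b)$ by $m/p$ of a turn.
\end{proof}

We now recall the gradings of a simple knot \cite[\S3.7]{Rasmussen}. Choose $q$ with $kq\equiv\ell\pmod p$. Number the points of $\alpha\cap\beta$ by $\Z/p\Z$ along $\alpha$, so that $\beta$ visits them in steps of $q$. The simple knot with weights $(k,\ell)$ follows $\beta$ for $k$ steps and returns along $\alpha$. The $p$ points form a basis for its knot Floer homology, and their gradings satisfy
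\begin{equation}\label{eq:f}
f(i+1)-f(i)=\begin{cases}k-p&\text{if } i\in\{0,q,\dots,(k-1)q\},\\ k&\text{otherwise.}\end{cases}
\end{equation}
We normalize $f$ to have minimum $0$, so that its maximum is $p+F$.

\begin{lem}\label{lem:sequence}
Suppose that $p\ge4g-1$, and put $N=F+k$. Then $N<p$, and there are integers $s_0,\dots,s_{k-1}$ in $[0,N]$, one of which is $0$, such that
\begin{enumerate}[label={(\roman*)}]
\item each difference $s_{j+1}-s_j$ is $\ell$ or $\ell-p$;
\item $s_j+s_{k-1-j}=N$ for all $j$;
\item the $s_j$ are distinct modulo $k$.
\end{enumerate}
\end{lem}
\begin{proof}
The hypothesis says that $2F<p$, and $k\le p/2$, so $N<p$. By Proposition \ref{prop:simple} we may use \eqref{eq:f}. Let $s_j=f(jq+1)$ be the values of $f$ just after a descent. The minimum $0$ is among them.

Put $c=(k-1)q$. The set in \eqref{eq:f} is invariant under $i\mapsto c-i$. Hence $f(i)+f(c+1-i)$ is constant, and the constant is $p+F$. So
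\[
s_j+s_{k-1-j}=f(jq+1)+f(c-jq)+k-p=N.
\]
This proves (ii) and shows that $s_j\le N$. Since $f(i)\equiv f(0)+ki\pmod p$, we have $s_{j+1}-s_j\equiv\ell\pmod p$, and (i) follows from $N<p$. Finally, list the descents in their cyclic order in $\Z/p\Z$. From one to the next, the value of $f$ changes by $-p$ modulo $k$. Since $p$ is prime to $k$, this proves (iii).
\end{proof}

\begin{lem}\label{lem:three}
Suppose that a complete set of residues modulo $k$ is partitioned into three arithmetic progressions with the same difference $\eta$. Suppose that their lengths are not all equal and that none has length $k/2$. Then $\eta$ is prime to $k$. Moreover, given any two of the progressions, one continues the other modulo $k$.
\end{lem}
\begin{proof}
Let $\delta=\gcd(\eta,k)$. Each class modulo $\delta$ contains $k/\delta$ of the residues and is a union of progressions. So $\delta\le3$, and the hypotheses exclude $\delta=2$ and $\delta=3$. After dividing by $\eta$, the progressions become three intervals that partition $\Z/k\Z$.
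\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{prop:comb}
If $p\ge4g-1$, then one of the following holds.
\begin{enumerate}[label={(\alph*)}]
\item The weights and genus of $K$ are those of a torus knot in Lemma \ref{lem:cables}.
\item The weights and genus of $K$ are those of a cable in Lemma \ref{lem:cables}, with $a\in\{2,3\}$.
\item The triple $(p,k,\ell)$ appears in Table \ref{table}.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A=\{s_0,\dots,s_{k-1}\}$ be as in Lemma \ref{lem:sequence}. It contains $0$ and $N$, so $k\ge2$. Since $p\ge3$ is prime to $\ell$, we have $\ell<p/2$. Call a step of $\ell$ a \emph{rise} and a step of $\ell-p$ a \emph{fall}. A \emph{run} is a maximal string of consecutive terms joined by rises. By (ii), the sequence of steps is a palindrome. No two falls are consecutive, because $2(p-\ell)>N$.

If there is no fall, then $A=\{0,\ell,\dots,(k-1)\ell\}$. By (iii) the integers $k$ and $\ell$ are coprime, and $F=k\ell-k-\ell$. So (a) holds.

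Assume from now on that there is a fall. Then $N\ge p-\ell$, so $k+\ell\ge p-F>F$. Hence $N<2k+\ell\le3\ell$, and every run has at most three terms. A term reached by a fall is at most
\begin{equation}\label{eq:target}
N+\ell-p=k-(p-F-\ell)<k.
\end{equation}
A term followed by a fall is at least $p-\ell>\ell$. So every \emph{inner} run, meaning a run other than the first and the last, has two or three terms. The first and last runs have the same number of terms, which we call $e$. We consider three cases.

\medskip
\noindent\emph{Case 1: no run has three terms, or every run has three terms.}
In the first situation rises and falls alternate. The number of steps is then odd, since the steps form a palindrome. In both situations $k=am$ with $a\in\{2,3\}$, and
\[
A=\{i\ell'+j|n| : 0\le i<a,\ 0\le j<m\},\qquad n=a\ell'-p.
\]
Here $\ell'=\ell$ if the first step is a rise, and $\ell'=p-\ell$ if it is a fall. Let $\xi$ be a primitive $k$th root of unity. By (iii),
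\[
\Big(\sum_{i<a}\xi^{i\ell'}\Big)\Big(\sum_{j<m}\xi^{j|n|}\Big)=0.
\]
The prime $a$ divides $k$, so it divides neither $p$ nor $n$. Thus $\xi^{m|n|}\ne1$, and the second factor is nonzero. So $\xi^{\ell'}$ is a primitive $a$th root of unity. That is, $\ell'=mb$ with $b$ prime to $a$, and $b>a$ because $\ell'\ge k$. Now $p=mab-n$, the integer $m$ is prime to $n$, and
\[
F=N-k=m(ab-a-b)+(m-1)|n|.
\]
So (a) holds if $m=1$, and (b) holds if $m\ge2$.

\medskip
In the remaining cases some run has three terms. In particular there is a rise, so $\ell>k$ by (iii).

\medskip
\noindent\emph{Case 2: $e\le2$, and there are $m\ge1$ inner runs, all with three terms.}
Here $k=3m+2e$. Put $\eta=3\ell-p$. Any three consecutive steps contain exactly one fall, so $s_{j+3}=s_j+\eta$. Thus $A$ is the union of three progressions with difference $\eta$, starting at $s_0$, $s_1$ and $s_2$. We apply Lemma \ref{lem:three}, which shows in particular that $\eta\ne0$.
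\begin{itemize}
\item If $e=1$, the lengths are $m+1$, $m+1$, $m$, and $s_2=s_1+\ell$. So $\ell$ is congruent to $(m+1)\eta$ or $-m\eta$ modulo $k$.
\item If $e=2$, the lengths are $m+2$, $m+1$, $m+1$, and $s_1=s_0+\ell$. So $\ell$ is congruent to $(m+2)\eta$ or $-(m+1)\eta$ modulo $k$.
\end{itemize}
In both cases $3\ell$ is congruent to $\eta$ or $2\eta$. The first would make $k$ divide $p$. Hence $3\ell-2\eta=ck$ for some integer $c$.

The $m+1$ terms reached by falls form a progression with difference $\eta$ in $[0,N+\ell-p]$. Since $2F\le p-1$,
\[
2m|\eta|\le 2k+2\ell-p-1=2k-\ell+\eta-1.
\]
Using $\ell>k$ and then $3\ell=ck+2\eta$, we obtain
\begin{equation}\label{eq:ineq}
2m|\eta|-\eta\le k-2\qquad\text{and}\qquad 6m|\eta|-\eta\le(6-c)k-3.
\end{equation}
The first inequality gives $\eta\le k-2$, so $ck=3\ell-2\eta>k$ and $c\ge2$. If $c\ge5$, the second gives $6m-1\le k-3\le3m+1$, which is false. Three values of $c$ remain.
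\begin{itemize}
\item If $c=2$, then $2\eta=3\ell-2k\ge k+3$. The first inequality in \eqref{eq:ineq} forces $m=1$, $k=7$ and $\eta=5$. So $(p,k,\ell)=(19,7,8)$.
\item If $c=3$, then $\eta$ is a positive multiple of $3$. The second inequality forces $m=1$, $k=7$ and $\eta=3$. Then $\ell=9$ and $p=24$, which are not coprime.
\item If $c=4$, then $\eta\equiv k\pmod3$ and $6m|\eta|-\eta\le6m+4e-3$. For $e=1$ this forces $\eta=-1$, so $(p,k,\ell)=(12m+7,3m+2,4m+2)$. For $e=2$ it forces $\eta=1$, so $(p,k,\ell)=(12m+17,3m+4,4m+6)$.
\end{itemize}
Thus (c) holds.

\medskip
\noindent\emph{Case 3: some run has three terms, and some inner run has two.}
Put
\[
d=\ell-k\ge1,\qquad u=p-2\ell,\qquad h=N-2\ell\ge0.
\]
The inequality $2F<p$ becomes
\begin{equation}\label{eq:u}
u\ge2d+2h+1.
\end{equation}
A run with three terms starts in $[0,h]$. If a run starts at $x$ and is not the last, then the next run starts at $x-u$ or $x+\ell-u$, according as it has two or three terms. So an inner run with two terms starts at some $x\ge u$, and \eqref{eq:target} gives $u<k$. Let $y$ be the first term of the last run.

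We first show that $h=0$. Suppose that $h\ge1$, and let $J$ be the set of integers $x$ with $h+2d<x<u$. By \eqref{eq:u} we have $|J|\ge h$. A term strictly between $\ell+h$ and $\ell+u$ can be followed by neither a rise nor a fall, so it is the last term. For $x\in J$, the term congruent to $x$ modulo $k$ is $x$ or $x+k$, because $x+2k>N$.
\begin{itemize}
\item If the term is $x$, then it starts a run and cannot be followed by a fall. If it is followed by $x+\ell$, that is the last term. So $y=x$ and $e\le2$.
\item If the term is $x+k=\ell+(x-d)$, then it is the last term. By \eqref{eq:target} it is reached by a rise. So $y=x-d$ and $e=2$.
\end{itemize}
Hence $e\le2$, $y>0$ and $J\subseteq\{y,y+d\}$.

Since $0$ is not in the last run, the terms $0,\ell,2\ell$ form a run. By (ii), so do $h,h+\ell,h+2\ell$. By (iii), $h$ is neither $d$ nor $2d$. As $h\le|J|\le2$, this shows that $d\ge2$. Since $J$ is an interval, it follows that $|J|=1$. Therefore $h=1$, $u=2d+3$, and $y$ is $u-1$ or $d+2$.

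Exactly two runs have three terms, and they start at $0$ and $1$. Let the earlier start at $x$ and the later at $x'$. Suppose that there are $i-1$ runs between them and $j\ge1$ runs after the later one. Then
\[
x'=x+\ell-iu,\qquad y=x'+\ell-ju.
\]
So $y\equiv2x'-x\pmod u$, where $2x'-x$ is $2$ or $-1$. This forces $y=u-1$, $x=1$ and $x'=0$. Hence $\ell=iu-1$ and $j=i-1$, and in particular $i\ge2$. Counting terms gives
\[
k=6+2(i-1)+2\big(2(j-1)+e\big)=6i+2e-4.
\]
The equation $\ell=k+d$ now reads $i(2d-3)=d+2e-3$. Its only solution with $i,d\ge2$ and $e\le2$ is $d=2$, $e=2$, $i=3$. Then $k=18$, $\ell=20$ and $u=7$. The last term is $26$, and the run preceding $1,21,41$ starts at $8$. This contradicts (iii).

So $h=0$. The only run with three terms is $0,\ell,2\ell$. It is the middle run, and $e\le2$. Let $j$ be the number of runs after it. Then $j\ge2$, since some inner run has two terms. With $r=j+e-1$, we have $k=2r+2j+1=4j+2e-1$ and
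\[
A=\{iu:0\le i<r\}\cup\{\ell+iu:|i|\le j\}\cup\{2\ell-iu:0\le i<r\}.
\]
Apply Lemma \ref{lem:three} to the first two of these progressions. Modulo $k$, either $\ell-ju\equiv ru$ or $\ell+(j+1)u\equiv0$. The first gives $2\ell\equiv-u$, so that $k$ divides $p$, which is impossible. Hence $k$ divides $d+(j+1)u$. Also $ju<k+d$, because $y=\ell-ju$ is positive. Since $2d<u<k$, it follows that $d+(j+1)u$ is $k$ or $2k$.

If it is $2k$, then $ju<k+d$ becomes $(j-1)u<3d$. So $j=2$ and $2d<u<3d$. Then $d+3u=2k$ is $18$ or $22$, and there is no solution. If it is $k$, then $d+(j+1)u\le4j+3$. With \eqref{eq:u} this forces $u=3$ and $d=1$, and so $j=5-2e$. Since $j\ge2$, we have $j=3$ and $(p,k,\ell)=(31,13,14)$. Thus (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for its last sentence]
In cases (a) and (b) of Proposition \ref{prop:comb}, the torus knot or cable has the same free period, weights and genus as $K$. By Proposition \ref{prop:simple} it is $K$, up to mirror image. In case (c), Proposition \ref{prop:simple} gives $K=K(p;k,\ell)$.

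For a cable, the inequality $p\ge4g-1$ reads
\[
m(2a+2b-ab)-n-2(m-1)|n|\ge1,
\]
and $n$ is prime to $mab$. The number $2a+2b-ab$ is $4$ if $a=2$. It is $2$ for $(a,b)=(3,4)$, it is $1$ for $(3,5)$, and it is negative for $a=3$ and $b\ge7$. Solving the inequality in each case gives the list in (2). The converse follows from Lemma \ref{lem:cables} and the definition of $K(p;k,\ell)$.
\end{proof}

\section{The hyperbolic knots with large free periods}
It remains to show that the knots in Table \ref{table} have the stated genera and are hyperbolic. For the genera we use a converse to Lemma \ref{lem:sequence}.

\begin{lem}\label{lem:converse}
Let $k$ and $\ell$ be prime to $p$, and let $k<N<p$. Suppose that $A\subseteq[0,N]$ contains $0$ and $N$ and is a complete set of residues modulo $k$. Suppose also that $A$ is an arithmetic progression with difference $\ell$ modulo $p$. Then $K(p;k,\ell)$ has genus $(N-k+1)/2$.
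\end{lem}
\begin{proof}
Let $S=A+k\N$, where $\N=\{0,1,2,\dots\}$. The least element of $S$ is $0$, and the largest integer not in $S$ is $N-k<p$. So $S+p\subseteq S$. The set $S_0=S\setminus(S+p)$ has one element in each class modulo $p$. Its minimum is $0$, its maximum is $N-k+p$, and it contains $A$.

Let $s\in S_0$. Then $s+k\in S_0$ unless $s+k-p\in S$. In that case $s+k-p\in A$, because $s-p\notin S$. Every $x\in A$ arises as $s+k-p$ in this way, because $x-k\notin S$. Now let $f(i)$ be the element of $S_0$ congruent to $ki$ modulo $p$. We have shown that $f$ satisfies \eqref{eq:f} after a translation of $i$. Hence $p+2g-1=N-k+p$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
For the four rows of Table \ref{table}, apply Lemma \ref{lem:converse} to the following sets, where brackets denote intervals of integers:
\begin{align*}
&[0,m]\cup[\ell-1,\ell+m]\cup[2\ell-1,2\ell+m-1],\\
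&[0,m]\cup[\ell+1,\ell+m]\cup[2\ell+1,2\ell+m+1],\\
&\{3,11,0,8,16,5,13\},\\
&\{23,6,20,3,17,0,14,28,11,25,8,22,5\}.
\end{align*}
In the first two sets, the three intervals are adjacent modulo $k$. As progressions modulo $p$, these two sets start at $\ell-1$ and at $2\ell+m+1$ respectively. The last two sets are listed in the order of the progression. The values of $N-k$ are $6m+7$, $6m+3$, $9$ and $15$, which give the stated genera.

We turn to hyperbolicity. The $(-2,3,7)$-pretzel knot is hyperbolic of genus $5$, and $19$-surgery on it gives $L(19,7)$ \cite{FS}. The dual knot lifts to a hyperbolic knot of genus $5$ with free period $19$, which must appear in Table \ref{table}. The ratio of its weights is $\pm7^{\pm1}$ modulo $19$. So it is $K(19;7,8)$ rather than $K(19;5,6)$.

Let $K$ be any other knot in the table, and suppose that it is not hyperbolic. Then $\overline X$ is Seifert fibered or toroidal. We claim that there are integers $w\ge1$ and $2\le a<b$ such that
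\begin{equation}\label{eq:sat}
\text{$K$ has weights $(wa,wb)$}\qquad\text{and}\qquad w(a-1)(b-1)\le2g.
\end{equation}

If $\overline X$ is Seifert fibered, then $K=T(a,b)$ and the symmetry preserves the Seifert fibration. It preserves the orientations of $S^3$ and of $K$, and it fixes the two cone points of the base and the point corresponding to $K$. So it acts trivially on the base and belongs to the circle action. Then \eqref{eq:sat} holds with $w=1$.

Otherwise, choose an essential torus that cuts off a hyperbolic or Seifert fibered piece $Y\subseteq\overline X$ with connected boundary. This torus compresses in $L$, so either $L\setminus Y$ is a solid torus or $Y$ lies in a ball. Suppose that $Y$ lies in a ball. Then $Y$ is a nontrivial knot exterior on which $\phi$ is divisible by $p$. The restriction of $\phi$ to $Y$ is nonzero, because $\overline X$ fibers by Lemma \ref{lem:floer}. Additivity of the Thurston norm along tori then gives $2g-1\ge p$, which is false.

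So $L\setminus Y$ is a solid torus in which $\overline K$ has some winding number $w$ prime to $p$. Its core lifts to a companion $K'$ of $K$ that is a torus knot or hyperbolic and has free period $p$. The weights of $K$ are $w$ times those of $K'$. By Schubert's inequality \cite{Schubert}, $g\ge wg'$, where $g'$ is the genus of $K'$. If $w=1$, then $K$ and $K'$ agree up to mirror image by Proposition \ref{prop:simple}. This is impossible, since only one of them is a satellite. So $w\ge2$, and $p\ge8g'-1$. The knots in Table \ref{table} do not satisfy this inequality, so $K'$ is a torus knot by the part of Theorem \ref{thm:main} already proved. This proves \eqref{eq:sat}.

From \eqref{eq:sat} we get $wa\le2g<p-\ell$ and $wb\le3g<p$. Hence $\{wa,wb\}$ is one of
\[
\{k,\ell\},\qquad\{k,p-\ell\},\qquad\{p-k,\ell\}.
\]
In the first two rows of the table, $4k=p\mp1$ and $3\ell=p\pm1$. Therefore
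\[
|4k-3\ell|=2,\qquad|8k-3(p-\ell)|=1,\qquad|4(p-k)-9\ell|=2,
\]
and $w\le2$. In the last row $w\le2$ by inspection. Now \eqref{eq:sat} gives $(k-2)(\ell-2)\le4g$. This fails for all of our knots except $K(19;5,6)$. For that knot, $w=1$ would give $(a-1)(b-1)\ge20$, and $w=2$ would give $(a,b)=(3,7)$. Both contradict \eqref{eq:sat}. Hence $K$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We may assume that $p\ge4g-1$ and apply Theorem \ref{thm:main}. Part (2) can be read from Table \ref{table}. For a cable as in Lemma \ref{lem:cables},
\[
6g+1-p=m(2ab-3a-3b+3)+\big(3(m-1)(|n|-1)+n+1\big).
\]
Both summands are nonnegative. The first vanishes only for $(a,b)=(2,3)$ and the second only for $n=-1$. In that case $g=m$, and $p=6m+1$ is a free period by Lemma \ref{lem:cables}. This proves (1).
\end{proof}

We end with the smallest extremal knot for each bound.

\begin{exmp}
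The $(2,-1)$-cable of $T(2,3)$ has genus $2$ and Alexander polynomial $t^4-t^2+1$. This polynomial satisfies Hartley's condition for every $p$ prime to $6$ \cite{BRW}. Theorem \ref{thm:main} shows that the only free period $p\ge7$ of this knot is $13$. The quotient knot has rational genus $3/26$.
\end{exmp}

\begin{exmp}
The knot $K(29;7,10)$ is hyperbolic, has genus $7$, and has free period $29$. Its sequence from Lemma \ref{lem:sequence} is $9,19,0,10,20,1,11$. The quotient knot has rational genus $13/58$, and its Alexander polynomial is
\[
\frac{1-t}{1-t^{7}}\sum_{j}t^{s_j}=1-t^2+t^7-t^{12}+t^{14}.
\]
\end{exmp}

\begin{rem}
Lemma \ref{lem:floer} also shows that a knot with a free period $p\ge2g$ is fibered. So a free period of a non-fibered knot is at most $2g-1$. In particular, a non-fibered knot of genus one has no free period.
\end{rem}

\end{document}
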